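\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\charr}{char}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Algebras of the third level\\ and stability of the level classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All algebras of degeneration level three are classified, in every dimension and over every algebraically closed field. For each $\ell$, the classification of $n$-dimensional algebras of level at most $\ell$, together with the degenerations between them, is shown to be independent of $n$ for $n\ge 2\ell+4$.
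\end{abstract}

\section{Introduction}

By an algebra we mean a finite dimensional vector space with an arbitrary bilinear multiplication. An algebra $A$ degenerates to an algebra $B$ if the structure constants of $B$ lie in the closure of the set of structure constants of $A$ in all possible bases. The level of $A$ is the length of the longest chain of proper degenerations that begins with $A$. The classification of algebras by level is one of the basic problems on varieties of algebras (see the survey \cite{Kay}).

The level and its stable version, the infinite level, are due to Gorbatsevich \cite{G91,G93}. The list of algebras of level one was completed in \cite{KO} (see also \cite{IP}). Level two was settled for several classical varieties in \cite{Kh,FKRV}, and for all algebras by Kaygorodov and Volkov in \cite{KV}. The last paper proposes to sort algebras by their generation type, the largest dimension of a subalgebra with one generator. It also finds the levels, up to five, of the one-dimensional In\"on\"u--Wigner contractions of algebras of generation type one, and the candidates for level three of generation type three. Volkov \cite{V} began the classification of the third level by treating anticommutative Engel algebras, for which he reached level five. He also pointed out that the list of anticommutative algebras of the third infinite level in \cite{G93} is incorrect.

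In this paper we complete the classification of the third level (Theorem \ref{main3}). No identities are assumed, and there is no restriction on the dimension or the characteristic. The classification of all algebras of the third infinite level follows (Corollary \ref{inf3}).

We also prove a structure theorem for all levels at once (Theorem \ref{mainstab}). If an algebra has level at most $\ell$ and dimension $n\ge 2\ell+4$, then its multiplication has the form
$$uv=f(u)v+g(v)u+\tau(u,v),$$
where $f,g$ are linear forms and the whole triple $(f,g,\tau)$ is extended by zero from a space of dimension $2\ell+1$. The level and the degenerations of this algebra do not depend on $n$. Hence the classification of any given level in all dimensions reduces to finitely many dimensions.

The main tool is the degeneration of an algebra $A$ to the nilpotent algebra given by the multiplication $U\times U\to A/U$, where $U$ is any subspace. If all these maps have small images, then $A$ has the form above with small $\tau$. For the third level this reduces nearly everything to the case where $\tau$ is a single bilinear form. The only classification result that we use without proof is Theorem \ref{engel}, taken from \cite{V}. The facts from \cite{KV,KV2} that we need are reproved in our notation.

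\section{Background on degenerations}

Throughout, $\kk$ is an algebraically closed field and $V$ is a space with a basis $e_1,\dots,e_n$ and the dual basis $x_1,\dots,x_n$. For $x,y\in V^*$ we write $xy$ for the bilinear form $x\otimes y$ and put $x\wedge y=xy-yx$. For a bilinear form $B$ and $e\in V$, the multiplication $(u,v)\mapsto B(u,v)e$ is denoted by $B\cdot e$. The radical $\rad\beta$ of a bilinear map $\beta$ consists of the vectors $v$ with $\beta(v,-)=\beta(-,v)=0$. A property holds for a \emph{general} point if it holds on a dense open set.

The group $GL(V)$ acts on the space $\mathcal A_n=V^*\otimes V^*\otimes V$ of algebra structures, and its orbits are the isomorphism classes.

\begin{Def}
Let $A,B$ be points of $\mathcal A_n$, or of any other finite dimensional $GL(V)$-module. We write $A\to B$ and say that $A$ \emph{degenerates} to $B$ if $B$ lies in the closure of the orbit of $A$. The degeneration is \emph{proper} if $B$ is not in the orbit itself. The \emph{level} $\lev(A)$ is the maximal length of a chain of proper degenerations starting at $A$. The \emph{infinite level} of an algebra $A$ is $\lev_\infty(A)=\lim_{j}\lev(A\oplus\kk^j)$, where $\kk^j$ has zero multiplication.
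\end{Def}

A proper degeneration lowers the dimension of the orbit. We prove degenerations by giving a basis that depends on $t\in\kk^*$, computing the structure constants in it, and setting $t=0$. The symbol $t^jU$ in such a basis stands for a basis of the subspace $U$ multiplied by $t^j$. To bound orbit closures we use the standard fact that $GL(V)Z$ is closed whenever $Z$ is closed and stable under a parabolic subgroup.

We call $A$ \emph{two-step nilpotent} if $AA^2=A^2A=0$. For a decomposition $A=U\oplus U'$ into subspaces, the basis $tU,t^2U'$ gives a degeneration $A\to A_U$. Here $A_U$ is the two-step nilpotent algebra $U\oplus A/U$ with the multiplication $U\times U\to A/U$ induced from $A$.

An algebra is \emph{anticommutative} if $u^2=0$ for all $u$, and \emph{Engel} if all operators $L_u:v\mapsto uv$ are nilpotent. The algebras of Table 1 are anticommutative. As in all tables below, products that are neither listed nor determined by the listed ones are zero.

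\begin{center}
Table 1. \emph{Anticommutative Engel algebras of level three.}\\[2pt]
\begin{tabular}{|l|l|l|}
\hline
notation&multiplication table&dimension\\ \hline
$T^3$&$e_1e_2=e_3,\ e_1e_3=e_4$&$n\ge5$\\
$T^{2,2}(\epsilon_{23})$&$e_1e_2=e_4,\ e_1e_3=e_5,\ e_2e_3=e_6$&$n\ge6$\\
$T^{2,2}(\epsilon_{24})$&$e_1e_2=e_5,\ e_1e_3=e_2e_4=e_6$&$n\ge6$\\
$T^{2,2,2}$&$e_1e_2=e_5,\ e_1e_3=e_6,\ e_1e_4=e_7$&$n\ge7$\\
$\eta_3$&$e_1e_2=e_3e_4=e_5e_6=e_7$&$n\ge7$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}[\cite{V}]\label{engel}
An anticommutative Engel algebra has level three if and only if it is isomorphic to an algebra of Table 1. The algebra $T^3$ has level two for $n=4$. The anticommutative algebra $T^{2,2}$ with $e_1e_2=e_4$, $e_1e_3=e_5$ has level two for $n\ge5$.
\end{theorem}

\section{Scalar parts of algebra structures}

In this section we separate from a multiplication the part that acts by scalars, and study how this affects degenerations.

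\begin{Def}
A \emph{triple} is an element $\theta=(f,g,\tau)$ of the $GL(V)$-module $V^*\oplus V^*\oplus\mathcal A_n$. The algebra $[\theta]=[f,g,\tau]$ is the space $V$ with the multiplication $uv=f(u)v+g(v)u+\tau(u,v)$. We put
$$m(\theta)=\dim\tau(V,V),\qquad s(\theta)=\operatorname{codim}(\ker f\cap\ker g\cap\rad\tau).$$
The extension of $\theta$ by zero to $V\oplus\kk$ is denoted by $\theta\oplus\kk$. For an algebra $A$, the numbers $m(A)$ and $s(A)$ are those of the triple $(0,0,A)$.
\end{Def}

Neither $m$ nor $s$ can increase under a degeneration.

\begin{lemma}\label{div}
Let $p:V\to W$ be a linear map.
\begin{enumerate}
\item Let $\rk p\ge2$ and let $P:V\to W$ be a homogeneous polynomial map with $P(v)\in\la p(v)\ra$ for general $v$. Then $P=hp$ for a homogeneous polynomial $h$.
\item Let $\rk p\ge3$ and let $\beta:V\times V\to W$ be bilinear with $\beta(u,v)\in\la p(u),p(v)\ra$ for general $(u,v)$. Then $\beta(u,v)=f(u)p(v)+g(v)p(u)$ for some $f,g\in V^*$.
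\item If $\rk p\ge2$ and $f(u)p(v)+g(v)p(u)=0$ for all $u,v$, then $f=g=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In 1, the function $h$ is rational, and its products with two non-proportional linear forms are polynomials. Hence it is a polynomial.

In 2, write $\beta(u,v)=a(u,v)p(v)+b(u,v)p(u)$ with rational $a,b$. Fix a general $u$ and apply 1 modulo $p(u)$. We see that $a$ does not depend on $v$, and then $b$ is linear in $v$. By symmetry $b$ does not depend on $u$ and $a$ is linear in $u$.

Part 3 holds because $p(u)$ and $p(v)$ are independent for general $(u,v)$.
\end{proof}

\begin{lemma}\label{transfer}
If $n\ge m(\theta)+2$, then the degenerations of $[\theta]$ are exactly the algebras $[\theta']$ with $\theta\to\theta'$, and $\lev[\theta]=\lev(\theta)$. If $n\ge 2m+2$, then the map $\theta\mapsto[\theta]$ is injective on triples with $m(\theta)\le m$.
\end{lemma}
\begin{proof}
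The map $\theta\mapsto[\theta]$ is linear and equivariant. By Lemma \ref{div}(3), a nonzero triple in its kernel has $m(\theta)\ge n-1$. This gives the second claim. For $m\le n-2$ the kernel meets the closed cone $\{m(\theta)\le m\}$ only in zero, so the map is finite on this cone. Hence it maps orbit closures onto orbit closures and preserves the dimensions of orbits. Thus chains of proper degenerations can be both pushed forward and lifted.
\end{proof}

\begin{lemma}\label{stab}
If $n\ge s(\theta)+m(\theta)$, then $\theta'\mapsto\theta'\oplus\kk$ is an isomorphism between the ordered sets of orbits in the orbit closures of $\theta$ and $\theta\oplus\kk$. In particular, $\lev(\theta\oplus\kk)=\lev(\theta)$.
\end{lemma}
\begin{proof}
For any triple put $R=\ker f\cap\ker g\cap\rad\tau$ and $Q=V/R$. Let $\bar\tau$ be the multiplication induced by $\tau$ on $Q$, and let $E=\{x\circ\tau\mid x\in V^*\}\subset Q^*\otimes Q^*$. Then $\dim E=m(\theta)$ and $\bar\tau\in E\otimes Q$. To give $\tau$ is to give an injective lifting $E^*\to V$ of the map $E^*\to Q$ defined by $\bar\tau$. Any two such liftings differ by an automorphism of $V$ that induces the identity on $Q$. So the orbit of the triple is determined by $n$ and the datum $(Q,f,g,\bar\tau,E)$. This datum does not change when we add $\kk$. Hence the map in the statement is injective.

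Now take our $\theta$ and write $V=Q\oplus R$. By assumption $\dim R\ge\dim E$. Let $Y$ be the closure of the $GL(Q)$-orbit of $(f,g,\bar\tau,E)$, where $E$ is regarded as a point of a Grassmannian. Put
$$Z=\{(f',g',\bar\tau'+\sigma)\mid (f',g',\bar\tau',E')\in Y,\ \sigma\in E'\otimes R\}.$$
This set is irreducible and contains $\theta$. It is closed because the Grassmannian is complete. It is stable under the stabilizer of $R$, because $\bar\tau'\in E'\otimes Q$ on $Y$. At a general point the datum lies in the original orbit and $\sigma:E'^*\to R$ is injective, so this point is isomorphic to $\theta$. Therefore the orbit closure of $\theta$ is $GL(V)Z$.

The same description holds for $\theta\oplus\kk$, with the same $Y$ and with $R\oplus\kk$ in place of $R$. The image of any $\sigma$ has dimension at most $\dim R$, so $GL(R\oplus\kk)$ moves it into $R$. Thus every degeneration of $\theta\oplus\kk$ is isomorphic to some $\theta'\oplus\kk$ with $\theta\to\theta'$. This also applies to each degeneration of $\theta$ in place of $\theta$. Together with injectivity it shows that the inverse map preserves the order.
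\end{proof}

\section{Algebras of bounded level}

In this section we bound $s$ and $m$ in terms of the level. For alternating maps, the first part of the next lemma goes back to Sims \cite{Sims}.

\begin{lemma}\label{sims}
Let $\beta:Q\times Q\to O$ be a bilinear map whose values span $O$, and let $U\subset Q$ be a general subspace of a given dimension.
\begin{enumerate}
\item If $\dim U>\dim O$, then $\beta(U,U)=O$.
\item If $\rad\beta=0$, then $\dim\rad(\beta|_U)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $d_j$ be the maximal dimension of $\beta(U,U)$ for $U$ spanned by a $j$-tuple. Suppose that $d_{j+1}=d_j$ for some $j\ge1$. Two $j$-tuples that attain $d_j$ and differ in one entry give the same space $\beta(U,U)$, since they are parts of one $(j+1)$-tuple. A fixed tuple attaining $d_j$ is joined to a general tuple by $j$ such exchanges. Hence all general $j$-tuples and $(j+1)$-tuples give the same space. It contains $\beta(u,v)$ for general $(u,v)$, so it is $O$. Thus $d_1,d_2,\dots$ increase strictly until they reach $\dim O$.

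2. The condition is open, so it suffices to find one such $U$ in each dimension. We use descending induction. If the radical is a line, we pass to a complementary hyperplane. It remains to show that a map with zero radical has a suitable hyperplane. Let $R_H$ be the radical of the restriction to a hyperplane $H$, and suppose that $\dim R_H\ge2$ for all $H$. Take $0\ne v'\in R_{H'}$, a hyperplane $H\not\ni v'$ and $0\ne v\in R_H\cap H'$. Then $v$ annihilates both $H$ and $v'$ on both sides, which is a contradiction.
\end{proof}

\begin{lemma}\label{twostep}
If $A$ is two-step nilpotent, then $m(A)\le\lev(A)$ and $s(A)+m(A)\le2\lev(A)+1$.
\end{lemma}
\begin{proof}
Up to a summand $\kk^j$, the algebra is given by a map $\beta:Q\times Q\to O$ with zero radical whose values span $O$, where $\dim Q=s$ and $\dim O=m$. Restriction to a subspace of $Q$ and passage to a quotient of $O$ are degenerations. This gives the first inequality.

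The second one is clear if $m=0$, or if $m=1$ and $s\le2$. In the other cases it suffices, by induction, to find a degeneration that lowers $s+m$ by one or two. If $s\ge m+2$, a general hyperplane of $Q$ does this by Lemma \ref{sims}. Let $s\le m+1$ and $m\ge2$. For a basis $z_1,\dots,z_m$ of $O$, let $R_i$ be the radical of $\beta$ modulo $z_i$. The sum of the $R_i$ is direct because $\rad\beta=0$. As $s<2m$, some $R_i$ has dimension at most one, and we pass to $O/\la z_i\ra$.
\end{proof}

\begin{lemma}\label{global}
Let $A$ be an algebra of dimension $n\ge2m+4$ such that $\dim(U+U^2)\le\dim U+m$ for all subspaces $U$. Then $A=[\theta]$ with $m(\theta)\le m$.
\end{lemma}
\begin{proof}
For a tuple $\mathbf u=(u_1,\dots,u_j)$ spanning $U$, put $W(\mathbf u)=U+U^2$. Let $d_j\le j+m$ be the maximal dimension of this space. For $j\le m+1$ we have $d_j<n$, and hence $d_{j+1}>d_j$. Since $d_1\ge1$ and $d_{m+2}\le2m+2$, there is $1\le j\le m+1$ with $d_{j+1}=d_j+1$. Fix it. Then $W(\mathbf u,v)=W(\mathbf u)+\la v\ra$ for general $(\mathbf u,v)$. Using this twice, we get for general $(\mathbf u,v,w)$
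$$vw\in W(v,u_2,\dots,u_j)+\la w\ra\subset W(\mathbf u)+\la v,w\ra.$$
The space $W(\mathbf u)$ has codimension at least three. By Lemma \ref{div}(2), for every $\mathbf u$ in a dense open set we have $A=[f_{\mathbf u},g_{\mathbf u},\tau_{\mathbf u}]$, where $\tau_{\mathbf u}$ takes values in $W(\mathbf u)$.

If two such tuples differ in one entry, then both spaces $W$ lie in a subspace of dimension at most $d_{j+1}\le n-2$. The two triples then coincide by Lemma \ref{div}(3). Exchanging entries as in Lemma \ref{sims}, we see that all general tuples give the same triple $(f,g,\tau)$. Thus $\tau(V,V)+U$ has dimension at most $j+m<n$ for a general $j$-dimensional $U$. This forces $\dim\tau(V,V)\le m$.
\end{proof}

\section{Algebras determined by one bilinear form}

In this section $n\ge3$ and $\theta=(f,g,B\cdot e)$ with $e\ne0$. By Lemma \ref{transfer}, we may compute levels with triples instead of algebras.

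Let $\supp B=(\rad B)^\perp\subset V^*$, let $r(B)=\dim\supp B$ and let $q(u)=B(u,u)$. A \emph{smooth zero} of $q$ is a vector $u$ with $q(u)=0$ and $B(u,-)+B(-,u)\ne0$.

\begin{lemma}\label{forms}
Suppose that $q$ is not the square of a linear form. Then the smooth zeros are dense in $\{q=0\}$ and span the whole space. If $B(u,-)$ and $B(-,u)$ are dependent for every smooth zero $u$, then either $r(B)=2$, or $\charr\kk\ne2$ and $B$ is symmetric.
\end{lemma}
\begin{proof}
The first claim holds because $q$ is square-free. For the same reason, the hypothesis of the second claim gives $B(u,-)\wedge B(-,u)=q(u)\Theta$ with a constant $\Theta$. If $\Theta\ne0$, then the two covectors span a fixed plane for general $u$, so $r(B)=2$.

Let $\Theta=0$. If $B=xy$ has rank one, then $x$ and $y$ are proportional and $q$ is a square. So $\rk B\ge2$, and Lemma \ref{div}(1) shows that the transpose of $B$ is a multiple of $B$, hence is $\pm B$. It is not $-B$, since $q$ has smooth zeros.
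\end{proof}

We put
$$\kappa(\theta)=\big(f,\ g,\ B(-,e),\ B(e,-)\big)\in(V^*)^4$$
and denote by $K$ the span of these four covectors. The map $\kappa$ is linear and equivariant, so every linear relation between the four covectors survives in all degenerations. We write $K(u)\ne0$ if $u\notin K^\perp$.

We use three kinds of degenerations.
\begin{itemize}
\item \emph{Restriction} to a subspace $U\ni e$. The basis $U,tU'$, with $U'$ a complement, gives $\theta|_U$ extended by zero.
\item \emph{Truncation} to a hyperplane $H\not\ni e$. The basis $tH,t^2e$ gives $(0,0,B|_H\cdot e)$, where $e$ now lies in the radical.
\item \emph{Contraction} at a zero $u\notin\la e\ra$ of $q$. Choose $x\in V^*$ with $x(u)=1$ and $x(e)=0$. The basis $u,t\ker x$ gives
\begin{equation}\label{contr}
\big(f(u)x,\ g(u)x,\ (xa+bx)\cdot e\big),\qquad a=B(u,-),\quad b=B(-,u).
\end{equation}
The value of $\kappa$ on this triple is $\kappa(\theta)(u)\,x$.
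\end{itemize}

The algebras of level at most two in the next lemma are known from \cite{KO,KV}.

\begin{lemma}\label{low}
\begin{enumerate}
\item If $B=0$, then $\lev(\theta)=\dim K\le2$.
\item If $r(B)=1$ and $K\subset\supp B$, then $\lev(\theta)=1+\dim K$.
\item If $B$ is alternating, $r(B)=2$ and $K\subset\supp B$, then $\lev(\theta)=1+\dim K$.
\item If $B$ is not alternating, $r(B)=2$ and $K=0$, then $\lev(\theta)=2$.
\item If $B$ is alternating of rank $2j$ and $K=0$, then $\lev(\theta)=j$.
\end{enumerate}
In each of the cases 2 and 3 the orbit of $\theta$ is determined by the linear relations between the entries of $\kappa(\theta)$.
\end{lemma}
\begin{proof}
Parts 1 and 5 are immediate.

In cases 2 and 3 the form $B$ is determined up to a scalar by its support, and $B(-,e)$ determines $e$ modulo $\rad B$. Nonzero vectors that agree modulo $\rad B$ are conjugate under the group fixing $\supp B$ pointwise. This proves the last statement. A proper degeneration therefore either has $B=0$, or belongs to the same case and has smaller $\dim K$. This gives $\lev(\theta)\le1+\dim K$. Conversely, a general contraction lowers $\dim K$ from two to one, and a general truncation lowers it from one to zero. Both keep $B\ne0$.

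In case 4 the group of similitudes of $B$ on $V/\rad B$ has dimension two. Indeed, if $q$ is not a square, its identity component is the torus preserving the two isotropic lines. Otherwise $B=x_1x_1+x_1\wedge x_2$ in some basis, and the similitudes are $x_1\mapsto ax_1$, $x_2\mapsto ax_2+bx_1$. So all orbits in case 4 have the same dimension. A nonzero proper degeneration must then belong to case 2 or 3 with $K=0$. Restriction to $\la u,e\ra$ with $q(u)\ne0$ gives such a degeneration.
\end{proof}

We now introduce the algebras of level three of this kind. Put $B_{\alpha,\beta}=x_1x_1+\alpha x_1x_2+\beta x_2x_1$. The third column of Table 2 gives a complete invariant of the orbit within each family. Homogeneous coordinates are assumed not to vanish simultaneously.

\begin{center}\small
Table 2. \emph{Algebras $[f,g,B\cdot e]$ of level three.}\\[2pt]
\begin{tabular}{|l|l|l|l|}
\hline
notation&triple&invariant&dimension\\ \hline
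$M$&$(\lambda x_1,\ \mu x_1,\ B_{\alpha,\beta}\cdot(\gamma e_2+e_3))$&$(\alpha:\beta),\ (\lambda:\mu:\alpha\gamma:\beta\gamma)$&$n\ge3$\\ \hline
$E$&$(f,\ g,\ (x_1\wedge x_2)\cdot e)$ with $K=\la x_1,x_2\ra$&the linear relation between&$n\ge3$\\
&&$f,g,B(e,-)$, a point of $\mathbb P^2$&\\ \hline
$P^+$&$(\lambda x_1,\ \mu x_1,\ x_2x_2\cdot e_3)$&$(\lambda:\mu)$&$n\ge3$\\ \hline
$P^-$&$(\lambda x_1,\ \mu x_1,\ (x_2\wedge x_3)\cdot e_4)$&$(\lambda:\mu)$&$n\ge4$\\ \hline
$G$&$(\lambda x_1,\ \mu x_1,\ (x_1\wedge x_2+x_3\wedge x_4)\cdot e_2)$&$(\lambda,\mu)\in\kk^2$&$n\ge4$\\ \hline
$X$&$(\lambda x_1,\ \mu x_1,\ (\gamma x_1x_1+x_2\wedge x_3)\cdot e_1)$&$(\lambda:\mu:\gamma)$&$n=3$\\ \hline
$N_1$&$(0,\ 0,\ (x_1x_2+x_3x_1)\cdot e_4)$&&$n\ge4$\\ \hline
$N_2$&$(0,\ 0,\ (x_1x_1+x_2\wedge x_3)\cdot e_4)$&&$n\ge4$\\ \hline
$N_3$&$(0,\ 0,\ (x_1x_1+x_2x_2+x_3x_3)\cdot e_4)$&only for $\charr\kk\ne2$&$n\ge4$\\ \hline
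\end{tabular}
\end{center}

The family $M$ can be recognized as follows. Consider a triple
\begin{equation}\label{Mform}
\big(\lambda x,\ \mu x,\ (\delta xx+\alpha xy+\beta yx)\cdot e\big),\qquad x(e)=0,\quad(\alpha,\beta)\ne0.
\end{equation}
If $x,y$ are independent, the form is not alternating and $K\ne0$, then this triple is isomorphic to $M$ with $\gamma=y(e)$. Indeed, adding a multiple of $x$ to $y$ makes $\delta\ne0$, and then we replace $e,y$ by $\delta e,y/\delta$. The stated invariants are read from $\kappa$ and, for $M$, from $B$ modulo $K\otimes K$. Their completeness follows by rescaling the basis, and for $E$ from Lemma \ref{low}.

\begin{lemma}\label{tab2}
All triples of Table 2 have level three.
\end{lemma}
\begin{proof}
For $E$ this is Lemma \ref{low}(3). Each of the other triples degenerates properly to a triple of level two from Lemma \ref{low}:
\begin{itemize}
\item for $M$ take a general truncation;
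\item for $P^+$ and $P^-$ restrict to $\la e_1+e_2,e_3\ra$ and $\la e_1+e_2,e_3,e_4\ra$ respectively;
\item for $G$ restrict to $\la e_1,e_2\ra$;
\item for $X$ restrict to $\la e_1\ra$ if $\gamma\ne0$, and contract at $e_1+e_2$ if $\gamma=0$;
\item for $N_i$ restrict to $\la e_1+e_2,e_3,e_4\ra$.
\end{itemize}
It remains to show that any degeneration $\theta'=(f',g',B'\cdot e')$ of such a triple $\theta$ is isomorphic to $\theta$ or has level at most two. We may assume that $B'\ne0$, and we use Lemma \ref{low} without further mention.

For $N_1,N_2,N_3$ we have $K'=0$ and $r(B')\le3$. The form $B'$ respectively vanishes on a hyperplane, has a square as its quadratic form, or is symmetric. In each case $r(B')=3$ implies $\theta'\cong\theta$, and $r(B')\le2$ implies $\lev(\theta')\le2$.

For the remaining families $\kappa(\theta)=\mathbf c\,x_1$ with $0\ne\mathbf c\in\kk^4$. Hence $\kappa(\theta')=\mathbf c\,x$, where the covector $x$ depends linearly and equivariantly on $\theta'$. So polynomial identities between $x_1$ and $B\cdot e$ pass to $x$ and $\tau'=B'\cdot e'$. If $x=0$, then $K'=0$, and either $r(B')\le2$ or $B'$ is alternating of rank four. (For $X$ we use here that $n=3$ and $e'\in\rad B'$.) So $\lev(\theta')\le2$ in this case. Let $x\ne0$.

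\emph{Family $M$.} We have $x(e')=0$. Moreover, $\tau'(v,w)=0$ and $\beta\tau'(u,v)=\alpha\tau'(v,u)$ for $u\in V$ and $v,w\in\ker x$. Hence $\theta'$ has the form \eqref{Mform}. If $y\in\la x\ra$ or $B'$ is alternating, the level is two. Otherwise $\theta'\cong\theta$, since the value of $\kappa$ gives $y(e')=\gamma$.

\emph{Families $P^\pm$.} The form $B'$ is congruent to $B$, and $e'\in\rad B'\cap\ker x$. If $x\in\supp B'$, the level is two. Otherwise $\theta'\cong\theta$.

\emph{Family $G$.} The form $B'$ is alternating and $x=B'(-,e')$. If its rank is two, the level is two. If its rank is four, we complete $e'$ to a symplectic basis modulo the radical and get $\theta'\cong\theta$.

\emph{Family $X$.} We have $x(\tau'(u,u))=\gamma x(u)^2$. If $x(e')=0$, then $\gamma=0$, so $B'$ is alternating with radical $\la e'\ra$. Then $x\in\supp B'$ and the level is two. Otherwise we may assume that $x(e')=1$. Then $B'=\gamma xx+\omega$ with alternating $\omega$, and $B'(e',-)=\gamma x$ gives $e'\in\rad\omega$. The level is two if $\omega=0$, and $\theta'\cong\theta$ if $\omega\ne0$.
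\end{proof}

\begin{lemma}\label{nonalt}
If $B$ is not alternating, then either $\lev(\theta)\le2$ or $\theta$ degenerates to a triple of Table 2.
\end{lemma}
\begin{proof}
We consider four cases. When $q=x^2$ is a square, we write $B=xx+\omega$ with alternating $\omega$.

1. \emph{$K=0$.} We may assume that $r(B)\ge3$, so $n\ge4$. Let $q$ not be a square. By Lemma \ref{forms}, either some contraction \eqref{contr} has independent $a,b$ and is isomorphic to $N_1$, or $\charr\kk\ne2$ and $B$ is symmetric. In the latter case $\theta$ restricts to $N_3$. Let $q=x^2$. Since $r(B)\ge3$, there are $v,w\in\ker x$ with $\omega(v,w)=1$. Choose $u$ with $x(u)=1$ and $\omega(u,v)=\omega(u,w)=0$. The restriction to $\la u,v,w,e\ra$ is $N_2$.

2. \emph{$K\ne0$ and $q$ is not a square.} There is a smooth zero $u\notin\la e\ra$ with $K(u)\ne0$. Pass to the contraction \eqref{contr} and choose $v\in\ker x$ with $a(v)+b(v)=1$. If $(a(e),b(e))\ne0$, restrict it to $\la u+v,e\ra$. Otherwise restrict it to $\la u+v,v,e\ra$. In both cases we get a triple \eqref{Mform} with $\delta=1$, independent $x,y$ and $K\ne0$, that is, a member of $M$.

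3. \emph{$q=x^2$ and $K\not\subset\la x\ra$.} Choose $u\in\ker x\setminus\la e\ra$ with $K(u)\ne0$. Choose $w$ with $x(w)=1$ such that $u,w,e$ are independent, and let $U'$ be a complement to their span. If $\omega(u,-)=0$, then the basis $u,tw,t^2e,t^2U'$ gives $P^+$. Otherwise the basis $u+tw,t^2w,t^2e,t^2U'$ gives
$$\big(f(u)z,\ g(u)z,\ (zz+z\wedge\omega(u,-))\cdot e\big),$$
where $z$ is the coordinate function of $u$. The value of $\kappa$ on it is $\kappa(\theta)(u)z\ne0$, so it belongs to $M$.

4. \emph{$q=x^2$ and $K=\la x\ra$.} If $\omega=0$, the level is two. Let $\omega\ne0$, and note that $\omega(e,-)\in\la x\ra$.

Suppose that $x(e)=0$. Choose $u$ with $x(u)=1$ and $\omega(u,-)\ne0$. If $\omega(u,e)\ne0$, restrict to $\la u,e\ra$. Otherwise $e\in\rad B$, and we restrict to $\la u,v,e\ra$, where $v\in\ker x$ and $\omega(u,v)=1$. Both restrictions belong to $M$.

Suppose that $x(e)\ne0$. Then $\omega(e,-)=0$, because this multiple of $x$ vanishes on $e$. So there are $v,w\in\ker x$ with $\omega(v,w)=1$. For $n=3$ the triple belongs to $X$. For $n\ge4$ restrict it to $\la e,v,w\ra$ and then take a general truncation. The result is $N_2$.
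\end{proof}

\begin{lemma}\label{alt}
If $B$ is alternating and $n\ge4$, then either $\lev(\theta)\le2$, or $\theta$ degenerates to $(0,0,\eta_3)$ or to a triple of Table 2.
\end{lemma}
\begin{proof}
By Lemma \ref{low} we may assume that $B\ne0$ and $K\ne0$, and that $K\not\subset\supp B$ if $\rk B=2$. We choose $u,v,w$ such that $u,v,w,e$ are independent, $K(u)\ne0$, $B(v,w)=1$ and $B(u,v)=B(u,w)=0$.
\begin{itemize}
\item If $\rk B=2$, take a general $u\in\rad B$ and general $v,w$, suitably scaled.
\item If $\rk B\ge4$ and $e\in\rad B$, take a general $u$ and then $v,w$ orthogonal to $u$.
\item If $\rk B\ge4$ and $e\notin\rad B$, take $u$ with $B(u,e)=1$ and then $v,w$ orthogonal to $u,e$.
\end{itemize}
Let $U'$ be a complement to $\la u,v,w,e\ra$. The basis $u,tv,tw,t^2e,t^3U'$ gives $P^-$ in the first two cases and $G$ in the third.
\end{proof}

\section{Algebras of generation type one}

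In this section $n\ge3$ and $u^2\in\la u\ra$ for all $u\in A$. By Lemma \ref{div}(1), $u^2=\varphi(u)u$ for a linear form $\varphi$. Hence $uv=\varphi(u)v+[u,v]$ with an anticommutative bracket.

Let $V'=\la e_2,\dots,e_n\ra$. For $c\in\kk$ and an operator $L$ on $V'$, define the algebra $T(c,L)$ by
$$e_1e_1=ce_1,\qquad e_1v=Lv,\qquad ve_1=cv-Lv,\qquad vw=0\qquad(v,w\in V').$$
For $0\ne u\in A$, let $\bar L_u$ be the operator induced by $L_u$ on $A/\la u\ra$. The basis $u,tU'$ gives the In\"on\"u--Wigner contraction $A\to T(\varphi(u),\bar L_u)$. These contractions were studied in \cite{KV}.

We call the pair $(c,L)$ \emph{nilpotent} if $c=0$ and $L$ is nilpotent, and we put $\rho(L)=\min_\lambda\rk(L-\lambda)$. If the pair is not nilpotent, then $V'$ is the set of all $u\in T(c,L)$ with nilpotent $L_u$. In this case the algebra determines the pair up to conjugation and a common nonzero factor, and conversely.

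\begin{center}
Table 3. \emph{Further algebras of generation type one and level three.}\\[2pt]
\begin{tabular}{|l|l|l|}
\hline
notation&description&dimension\\ \hline
$\mathfrak{sl}_2$&the simple Lie algebra, only for $\charr\kk\ne2$&$n=3$\\ \hline
$T(c,L)$&$(c,L)$ not nilpotent, minimal polynomial of $L$ cubic&$n=4$\\ \hline
$T(c,L)$&$(c,L)$ not nilpotent, minimal polynomial of $L$ quadratic,&$n\ge5$\\
&$\rho(L)=2$&\\ \hline
\end{tabular}
\end{center}

In the last row one may take $Le_2=\beta e_2+e_4$, $Le_3=\beta e_3+e_5$ and $Le_i=\alpha e_i$ for $i\ge4$, with $(c:\alpha:\beta)\in\mathbb P^2$.

\begin{lemma}\label{Tlev}
If $\rho(L)\le1$, then $\lev T(c,L)\le2$. The algebras $T(c,L)$ of Table 3 have level three. Every other $T(c,L)$ with a non-nilpotent pair and $\rho(L)\ge2$ degenerates to an algebra of Table 1.
\end{lemma}
\begin{proof}
If $Lv=\lambda v+y(v)e$, then $T(c,L)=[\lambda x_1,(c-\lambda)x_1,(x_1\wedge y)\cdot e]$ and $K\subset\la x_1\ra$. So the first claim follows from Lemma \ref{low}.

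Let $(c,L)$ be non-nilpotent with $\rho(L)\ge2$. If $v,Lv,L^2v$ are independent for some $v$, let $U'$ be a complement to their span in $V'$. The basis $te_1,v,tLv,t^2L^2v,t^2U'$ gives a proper degeneration to $T^3$. Otherwise the minimal polynomial is quadratic, and $L$ is the direct sum of a scalar operator and $\rho(L)$ cyclic blocks of size two. Let $U$ be spanned by $e_1$ and the generators of two blocks, or of three blocks if $\rho(L)\ge3$. Then $T(c,L)_U$ is $T^{2,2}$ or $T^{2,2,2}$ respectively. By Theorem \ref{engel}, this proves the last claim and shows that the algebras $T(c,L)$ of Table 3 have level at least three.

Consider the structures $T(c',L')$ with $(c',L')$ in the closure of the set of all multiples of conjugates of $(c,L)$. They form a closed set stable under the stabilizer of $V'$, so they represent all degenerations of $T(c,L)$. For each of them there is $a\in\kk$ such that $c'=ac$ and $L'$ has the same characteristic polynomial as $aL$. Neither $\rho$ nor the degree of the minimal polynomial can increase.

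Let $T(c,L)$ be in Table 3. If $\rho(L')\le1$, then $\lev T(c',L')\le2$. Let $\rho(L')=2$. If $a\ne0$, then $L'$ is conjugate to $aL$ and the degeneration is not proper. If $a=0$, then $T(c',L')$ is $T^3$ for $n=4$ and $T^{2,2}$ for $n\ge5$, and these have level two.
\end{proof}

\begin{lemma}\label{gen1}
Let $n\ge4$. Then $A$ is anticommutative Engel, or has level at most two, or degenerates to an algebra of Tables 1--3.
\end{lemma}
\begin{proof}
If $A$ is not anticommutative Engel, then the pair $(\varphi(u),\bar L_u)$ is not nilpotent for general $u$. The condition $\rho(\bar L_u)\ge2$ is open. If it holds for some $u$, we are done by Lemma \ref{Tlev}. So let $\rho(\bar L_u)\le1$ for all $u\ne0$. By Lemma \ref{alt} it suffices to show that $A=[f,g,B\cdot e]$ with alternating $B$.

Let $D$ be the operator $[u,-]$ on $V/\la u\ra$ at the generic point $u$. It is defined over the function field $\kk(V)$ and has an eigenvalue $\psi$ with $\rk(D-\psi)\le1$. We claim that $\psi\in\kk(V)$. This is clear if $D$ is scalar. Otherwise $D_{12}\ne0$ in some basis over $\kk(V)$, and $D_{12}(D_{33}-\psi)=D_{13}D_{32}$. Being a root of the characteristic polynomial of $[u,-]$, which is monic and homogeneous, $\psi$ is a linear form. Put
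$$\tau(u,v)=[u,v]-\psi(u)v+\psi(v)u.$$
Then $A=[\varphi+\psi,-\psi,\tau]$, the map $\tau$ is alternating, and $\dim(\tau(u,V)+\la u\ra)\le2$ for all $u$.

Suppose that $\tau(u,V)$ is a plane for some $u$. Then it contains $u$. Let $v$ be any solution of $\tau(u,v)=u$. Both $\tau(v,V)$ and $\tau(u+v,V)$ contain $u$, so both lie in $\la u,v\ra$. Hence $\tau(u,V)=\la u,v\ra$, and all solutions $v$ lie in this one plane. But they form a nontrivial coset of a subspace of dimension $n-2$, and so they span a space of dimension $n-1\ge3$. This contradiction shows that $\dim\tau(u,V)\le1$ for all $u$.

If $\tau(v,V)=\la e\ra\ne0$, then $0\ne\tau(u,v)\in\la e\ra$ for general $u$, so $\tau(u,V)=\la e\ra$. Thus $\tau=B\cdot e$.
\end{proof}

\begin{lemma}\label{gen1dim3}
Let $n=3$. Then $A$ has level at most two, or degenerates to a member of $E$ or $X$, or $\charr\kk\ne2$ and $A\cong\mathfrak{sl}_2$. The last algebra has level three.
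\end{lemma}
\begin{proof}
Brackets on $V$ correspond bijectively to bilinear forms $\beta$ on $V^*$ by the rule
$$\beta(\det(u,v,-),y)=y([u,v]).$$
A plane $\ker z$ is a subalgebra if and only if $S(z)=\beta(z,z)$ vanishes. The brackets $\psi(u)v-\psi(v)u$ have $S=0$, and by a dimension count they give all alternating $\beta$.

Suppose first that $S$ is the square of a vector $e\in V$. Then $A=[f,g,\omega\cdot e]$ with $\omega=\det(-,-,e)$. If $f(e)=g(e)=0$, then by Lemma \ref{low} the algebra has level at most two or belongs to $E$. Otherwise choose a basis with $e_1=e$ and $f,g\in\la x_1,x_2\ra$. The basis $e_1,te_2,t^{-1}e_3$ gives a member of $X$ with $\gamma=0$.

Suppose now that $S$ is not a square. Let $z=\det(u,v,-)$ be a smooth zero of $S$, let $H=\la u,v\ra$ and let $z(w)=1$. Define $\chi\in H^*$ by $\chi(h)=z([h,w])$. The linear forms $\beta(z,-)$ and $\beta(-,z)$ on $V^*$ are the vectors
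$$w_1=[u,v],\qquad w_2=\chi(v)u-\chi(u)v$$
of $H$, and $e=w_1+w_2\ne0$. The basis $u,v,tw$ gives the algebra $[\varphi|_H+\chi,-\chi,\omega\cdot e]$, where $\omega(u,v)=1$ and all forms are extended by zero on $w$. This algebra belongs to $E$ unless $\varphi(e)=\chi(e)=0$. The equality $\chi(e)=0$ means that $w_1$ and $w_2$ are dependent.

So we may assume that $\varphi(e)=0$ and that $w_1,w_2$ are dependent for all smooth zeros $z$. By Lemma \ref{forms}, $\varphi$ vanishes on the image of the polar form of $S$, and there are two cases. If $r(\beta)=2$, this image is the plane $V'=\supp\beta$, and $[V,V]\subset V'$, $[V',V']=0$. Then $A\cong T(c,L)$ with $\rho(L)\le1$, so $\lev(A)\le2$. Otherwise $\charr\kk\ne2$, the form $\beta$ is symmetric of rank three and $\varphi=0$. This is $\mathfrak{sl}_2$.

The degenerations of $\mathfrak{sl}_2$ correspond to all symmetric forms $\beta$, with one orbit for each rank. Hence its level is three.
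\end{proof}

\section{Algebras of generation type at least two}

In this section $u$ and $u^2$ are independent for general $u\in A$. We need two more families.

\begin{center}
Table 4. \emph{Further nilpotent algebras of level three.}\\[2pt]
\begin{tabular}{|l|l|l|l|}
\hline
notation&multiplication table&invariant&dimension\\ \hline
$Z$&$e_1e_1=e_2,\ e_1e_2=\alpha e_3,\ e_2e_1=\beta e_3$&$(\alpha:\beta)$&$n=3$\\ \hline
$H$&$e_1e_1=e_3,\ e_1e_2=\alpha e_4,\ e_2e_1=\beta e_4$&$(\alpha:\beta)$&$n\ge4$\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{tab4}
The algebras of Table 4 have level three, and $(\alpha:\beta)$ is a complete invariant in each family.
\end{lemma}
\begin{proof}
Both algebras degenerate properly to $B_{\alpha,\beta}\cdot e_3$, which has level two. For $Z$ take $Z_U$ with $U=\la e_1,e_2-e_3\ra$. For $H$ pass to the quotient of $H^2$ by $e_3-e_4$.

In every degeneration $C$ of $Z$ all products of four elements vanish and $\beta u(vw)=\alpha(vw)u$. If $\dim C^2=2$, then $C$ has one generator, and these identities give $C\cong Z$ with the same $(\alpha:\beta)$. Otherwise $C=B\cdot e$ with $e\in\rad B$, and $\lev(C)\le2$.

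The structures $x_1x_1\cdot v+(\alpha x_1x_2+\beta x_2x_1)\cdot w$ with $v,w\in\la e_3,\dots,e_n\ra$ form a subspace stable under a Borel subgroup, so they represent all degenerations of $H$. Such a structure is isomorphic to $H$ if $v,w$ are independent, and has level at most two otherwise. Finally, $H$ determines the plane $\la x_1x_1,\alpha x_1x_2+\beta x_2x_1\ra$ up to $GL_2$. The forms of this plane have a unique common isotropic line, so the plane determines $(\alpha:\beta)$.
\end{proof}

\begin{lemma}\label{gen2}
Let $n\ge3$. Then either $A$ degenerates to an algebra of Table 4, or $A=[f,g,B\cdot e]$ with a non-alternating form $B$.
\end{lemma}
\begin{proof}
\emph{Let $n\ge4$.} Suppose that $\dim(U+U^2)\ge4$ for some plane $U$. Then $A_U$ degenerates to a two-step nilpotent algebra given by a two-dimensional space of bilinear forms on $U$. By the Borel fixed point theorem, applied to the closure of its $GL(U)$-orbit in the Grassmannian, we may degenerate further and assume that this space is stable under the Borel subgroup preserving $\la x_1\ra$. It is then spanned by weight vectors. It does not contain $x_2x_2$, which generates a three-dimensional submodule, and it is not $\la x_1x_2,x_2x_1\ra$, which is not stable. So it equals $\la x_1x_1,\alpha x_1x_2+\beta x_2x_1\ra$, and $A\to H$.

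Suppose now that $\dim(U+U^2)\le3$ for all planes. Fix $u$ with $u,u^2$ independent. For general $v$ we have $v^2,uv\in\la u,u^2,v\ra$. By Lemma \ref{div}(1), there is a linear form $\varphi_u$ with $v^2-\varphi_u(v)v\in\la u,u^2\ra$ for all $v$. If $w$ is another such element, then $(\varphi_u-\varphi_w)(v)v$ lies for all $v$ in $\la u,w,u^2,w^2\ra$, which has dimension at most three. Hence $\varphi=\varphi_u$ does not depend on $u$.

The vectors $v^2-\varphi(v)v$ thus span a nonzero subspace of every plane $\la u,u^2\ra$. These planes do not all coincide, so this subspace is a line $\la e\ra$. Then $uv\in\la u,v,e\ra$ for general $(u,v)$, and Lemma \ref{div}(2) applied modulo $e$ gives $A=[f,g,B\cdot e]$.

\emph{Let $n=3$.} Suppose that some $u$ generates $A$, and take $w\notin\la u,u^2\ra$. If $uu^2$ or $u^2u$ lies outside $\la u,u^2\ra$, then the basis $tu,t^2u^2,t^3w$ gives $Z$. Otherwise the basis $tu,t^2u^2,t^4u^2u^2$ gives the algebra $e_1e_1=e_2$, $e_2e_2=e_3$. The previous argument applies to it with $u=e_1+e_2$.

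Suppose that no element generates $A$. Then a general $u$ lies in exactly one two-dimensional subalgebra, namely $\la u,u^2\ra$. In other words, the closed set of two-dimensional subalgebras in $\mathbb P(V^*)$ meets a general line in exactly one point. So this set contains a line. This means that there is $e\ne0$ such that all planes containing $e$ are subalgebras.

Let $p:V\to V/\la e\ra$ be the projection. By Lemma \ref{div}(1), $p(u^2)=\varphi(u)p(u)$ with linear $\varphi$, and $p\circ L_e$ is a multiple of $p$. Hence $\nu(u,v)=p(uv)-\varphi(u)p(v)$ is an alternating map such that $\nu(e,-)$ is a multiple of $p$. Such maps form a space of dimension three. By Lemma \ref{div}(3) they are therefore exactly the maps $\psi(u)p(v)-\psi(v)p(u)$ with $\psi\in V^*$. Thus $A=[\varphi+\psi,-\psi,B\cdot e]$.

In both cases $B$ is not alternating, since $u^2\notin\la u\ra$ for some $u$.
\end{proof}

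For completeness we treat dimension two, where all degenerations are known from \cite{KV2}.

\begin{lemma}\label{dim2}
A two-dimensional algebra has level three if and only if it is not isomorphic to an algebra of the form $[f,g,0]$ or $[\lambda x_1,\mu x_1,x_1x_1\cdot e]$.
\end{lemma}
\begin{proof}
Scalar matrices act on $\mathcal A_2$ with weight $-1$, so $\mathcal A_2$ has no stable line. Hence nonzero orbits have dimension $2$, $3$ or $4$, and all levels are at most three. The algebras $[f,g,0]$ have level at most two. So do the algebras $D=[\lambda x_1,\mu x_1,x_1x_1\cdot e]$, because their automorphism groups are infinite. If $e\ne0$ and $(\lambda,\mu,x_1(e))\ne0$, then $D$ is not nilpotent and degenerates to $x_1x_1\cdot e_2$, so it has level two. It suffices to show that every other algebra $A$ degenerates to such a $D$.

The cubic form $\det(u,u^2)$ vanishes only for the algebras $[f,g,0]$. If it has a simple root $u$, then the basis $u,tv$ gives the algebra $e_1e_1=ce_1$, $e_1e_2=\lambda e_2$, $e_2e_1=\mu e_2$ with $c\ne\lambda+\mu$. This is $D$ with $e=(c-\lambda-\mu)e_1$. Otherwise the cubic form is a cube, and $A=[f,g,xx\cdot e]$ with $x(e)=0$. As $A$ is not of the form $D$, we have $(f(e),g(e))\ne0$. If $x(w)=1$, the basis $e+tw,t^2e$ gives $[f(e)x_1,g(e)x_1,x_1x_1\cdot e_2]$.
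\end{proof}

\section{Main theorems}

We now collect the results, starting with the third level.

\begin{theorem}\label{main3}
Let $A$ be an $n$-dimensional algebra over an algebraically closed field. Then $A$ has level three exactly in the following cases.
\begin{itemize}
\item $n=2$ and $A$ is not isomorphic to any $[f,g,0]$ or $[\lambda x_1,\mu x_1,x_1x_1\cdot e]$.
\item $n=3$ and $A$ is isomorphic to a member of $M$, $E$, $P^+$, $X$, $Z$, or to $\mathfrak{sl}_2$.
\item $n\ge4$ and $A$ is isomorphic to a member of $M$, $E$, $P^+$, $P^-$, $G$, $H$, to one of $N_1,N_2,N_3$, to an algebra $T(c,L)$ of Table 3, or to an algebra of Table 1.
\end{itemize}
The algebras $\mathfrak{sl}_2$ and $N_3$ are omitted in characteristic two. For $n\ge3$, different rows of Tables 1--4 give non-isomorphic algebras. Within a row, the isomorphism classes are distinguished by the stated invariants, and for $T(c,L)$ by the pair $(c,L)$ up to conjugation and a common factor.
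\end{theorem}
\begin{proof}
Algebras of dimension at most one have level at most one, and the case $n=2$ is Lemma \ref{dim2}. Let $n\ge3$. The listed algebras have level three by Theorem \ref{engel} and Lemmas \ref{transfer}, \ref{tab2}, \ref{Tlev}, \ref{gen1dim3} and \ref{tab4}.

Conversely, let $\lev(A)=3$. If $A$ is anticommutative Engel, apply Theorem \ref{engel}. Otherwise $A$ degenerates to a listed algebra. This follows from Lemmas \ref{gen1} and \ref{gen1dim3} if $A$ has generation type one, and from Lemmas \ref{gen2} and \ref{nonalt} if not. Both algebras have level three, so the degeneration is not proper.

It remains to separate the rows. In an algebra $[f,g,B\cdot e]$ every subspace containing $e$ is a subalgebra, and $\rho(\bar L_u)\le1$ for all $u$ if $B$ is alternating. These properties separate Table 2 from all other listed algebras except $\eta_3=[0,0,B\cdot e_7]$. Tables 1, 3 and 4 are separated from each other by the generation type and the Engel property.

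The triples of Table 2 and that of $\eta_3$ are distinguished by the congruence class of $B$, by $\dim K$ and by the stated invariants. For $n\ge4$ the algebra determines its triple by Lemma \ref{transfer}. Let $n=3$ and $[f,g,B\cdot e]=[f',g',B'\cdot e']$ with different triples. Then $[f'-f,g'-g,0]$ takes values in $\la e,e'\ra$. So $f'-f=g-g'$ is a nonzero form with kernel $\la e,e'\ra$. In a suitable basis this form is $x_1$, and
$$B\cdot e=(x_1\wedge x_2)\cdot e_2,\qquad B'\cdot e'=-(x_1\wedge x_3)\cdot e_3.$$
If both triples are isomorphic to listed ones, they must both belong to $E$. This is impossible, since they have the same $K$ and different supports.
\end{proof}

\begin{rema}
For $n\ge5$ the algebras of level at most three do not form a closed set. Indeed, the algebra $[x_1,0,(x_1\wedge x_2+x_3\wedge x_4)\cdot(\gamma e_2+e_5)]$ belongs to $G$ for $\gamma\ne0$, while for $\gamma=0$ it degenerates properly to $P^-$.
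\end{rema}

The second theorem concerns all levels.

\begin{theorem}\label{mainstab}
Let $\ell\ge1$ and $n\ge2\ell+4$.
\begin{enumerate}
\item Every $n$-dimensional algebra of level at most $\ell$ equals $[\theta]$ for a unique triple with $m(\theta)\le\ell$. This triple satisfies $s(\theta)+m(\theta)\le2\ell+1$. In particular, it is extended by zero from a space of dimension $2\ell+1$.
\item The rule $[\theta]\mapsto[\theta\oplus\kk]$ is a bijection between the isomorphism classes of algebras of level at most $\ell$ in dimensions $n$ and $n+1$. This bijection and its inverse preserve levels and degenerations.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $\lev(A)\le\ell$. By Lemma \ref{twostep}, $\dim(U+U^2)-\dim U=m(A_U)\le\ell$ for all $U$. Lemma \ref{global} gives $A=[\theta]$ with $\theta=(f,g,\tau)$ and $m=m(\theta)\le\ell$. The triple is unique by Lemma \ref{transfer}.

Let $U$ be a general complement to $O=\tau(V,V)$. The algebra $A_U$ is given by $\tau|_U:U\times U\to O$, and $m(A_U)=m$ by Lemma \ref{sims}(1). Put $s_0=\operatorname{codim}\rad\tau$. If $s_0>n-m$, then $U$ maps isomorphically onto a general subspace of $V/\rad\tau$. Lemma \ref{sims}(2) then gives $s(A_U)+m\ge n-1>2\ell+1$, which contradicts Lemma \ref{twostep}. So $s_0\le n-m$, the space $U$ maps onto $V/\rad\tau$, and
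$$s_0+m=s(A_U)+m(A_U)\le2\lev(A_U)+1.$$
If $f=g=0$, this gives the required bound. Otherwise $A\not\cong A_U$ by the uniqueness of the triple. Then $\lev(A_U)\le\ell-1$, and we use $s(\theta)\le s_0+2$.

Finally, put $R=\ker f\cap\ker g\cap\rad\tau$. There is a subspace of dimension $2\ell+1$ that contains $O$ and a complement to $R$. It has a complement inside $R$, so $\theta$ is extended by zero from it.

2. By Lemma \ref{transfer} and part 1, the algebras of level at most $\ell$ in each of the two dimensions correspond to the triples with $m(\theta)\le\ell$ and $\lev(\theta)\le\ell$. This correspondence preserves isomorphisms, levels and degenerations. All these triples satisfy $s+m\le2\ell+1\le n$. So Lemma \ref{stab} applies to them, and every such triple in dimension $n+1$ is isomorphic to some $\theta\oplus\kk$.
\end{proof}

The Heisenberg algebra of dimension $2\ell+1$ has level $\ell$ by Lemma \ref{low}(5). Hence the bound $2\ell+1$ in part 1 is sharp, and the classification cannot stabilize before $n=2\ell+1$. For $\ell=3$ the list of Theorem \ref{main3} stabilizes exactly there. We do not know whether $2\ell+4$ can be replaced by $2\ell+1$ for all $\ell$.

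It was shown in \cite{V} that adding a summand $\kk$ can create new degenerations. Lemma \ref{stab}, applied to triples with $f=g=0$, bounds the number of summands for which this can happen.

\begin{coro}
Let $A,B$ be algebras of the same dimension and let $m=\dim A^2$. If $A\oplus\kk^j\to B\oplus\kk^j$ for some $j$, then this holds for $j=m$. Moreover, $\lev_\infty(A)=\lev(A\oplus\kk^m)$.
\end{coro}

\begin{coro}\label{inf3}
An algebra has infinite level three if and only if, up to summands $\kk^j$, it is isomorphic to one of the following:
\begin{itemize}
\item an algebra of Table 1, a member of $H$, or one of $N_1,N_2,N_3$;
\item the algebra $e_1e_1=e_2$, $e_1e_2=\alpha e_2$, $e_2e_1=\beta e_2$ with $(\alpha:\beta)\in\mathbb P^1$;
\item the anticommutative algebra $e_1e_2=e_3e_4=e_2$;
\item the anticommutative algebra $e_1e_2=e_2$, $e_1e_3=e_3$.
\end{itemize}
\end{coro}
\begin{proof}
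For large $n$, every algebra of Theorem \ref{main3} has the form $[f,g,\tau]$ with $\dim\tau(V,V)\le3$. For $T(c,L)$ we have here $f=\alpha x_1$ and $g=(c-\alpha)x_1$. By Lemma \ref{transfer}, for a fixed algebra $A$ and large $j$, the sum $A\oplus\kk^j$ is isomorphic to such an algebra only if $f=g=0$. Conversely, the listed algebras with $f=g=0$ remain in the list when $\kk$ is added. Apart from the nilpotent ones, they are the members of $M$ and $G$ with $\lambda=\mu=0$ and the algebra $T(c,L)$ with $c=\alpha=0$.
\end{proof}

\end{document}
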